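# A length–area proof of the grafting theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Scannell and Wolf proved that grafting along a fixed measured lamination is a homeomorphism of Teichmüller space. We give a short proof, valid for all measured laminations on closed or punctured surfaces. It rests on one inequality comparing two grafted metrics on the same Riemann surface, which follows from Green's formula and $x\le e^x-1$. The same inequality shows that grafting a fixed hyperbolic surface is a homeomorphism from the space of measured laminations to Teichmüller space, a theorem of Dumas and Wolf.

## 1. Introduction

Let $S$ be a connected oriented surface with $\chi(S)<0$, either closed or with finitely many punctures. We exclude the trivial case of the thrice-punctured sphere. Let $\mathcal T$ be the Teichmüller space of complete finite-area hyperbolic structures on $S$. Let $\mathcal{ML}$ be the space of compactly supported measured laminations, and let $\ell_\lambda(Y)$ be the length of $\lambda\in\mathcal{ML}$ on $Y\in\mathcal T$.

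To graft $Y$ along a weighted simple closed geodesic $\lambda=s\gamma$, cut along $\gamma$ and insert a flat cylinder of height $s$. The resulting metric is the *Thurston metric*, and its conformal class is written $\operatorname{gr}_\lambda Y\in\mathcal T$. Thurston extended this construction continuously to all $\lambda\in\mathcal{ML}$.

**Theorem A** (Scannell–Wolf [SW]). *For every $\lambda\in\mathcal{ML}$, the map $\operatorname{gr}_\lambda:\mathcal T\to\mathcal T$ is a homeomorphism.*

### Previous work

Tanigawa [Ta] proved that $\operatorname{gr}_\lambda$ is proper. Using a theorem of Faltings, she also proved Theorem A for multicurves with weights in $2\pi\mathbb Z$. McMullen [Mc] proved that $\operatorname{gr}_\lambda$ is real analytic, and proved Theorem A when $\dim_{\mathbb C}\mathcal T=1$.

The difficulty in general is injectivity, and to my knowledge the only proof in the literature is that of [SW]. That proof is infinitesimal. It fixes a gauge by harmonic maps and linearizes the Bochner equation, which acquires a singular source. It then solves this equation by Fourier series on the cylinder and matches the solution to the motion of the boundary geodesics. General laminations require a second computation, for non-conformal deformations, with error terms controlled along an approximating sequence of curves.

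Dumas and Wolf [DW] later combined the result of [SW] with Bonahon's shear-bend calculus to prove, for closed $S$, that $\lambda\mapsto\operatorname{gr}_\lambda Y$ is also a homeomorphism.

### What is new

We replace the infinitesimal analysis by a global inequality.

**Theorem B.** *Suppose that $\operatorname{gr}_{\lambda_1}Y_1=\operatorname{gr}_{\lambda_2}Y_2=X$. Let $g_1$ and $g_2=e^{2u}g_1$ be the two Thurston metrics on $X$. Then, with gradient and area taken in $g_1$,*

$$
\int_X\Big(|\nabla u|^2+(e^u-1)^2\Big)\,dA_1\;\le\;\ell_{\lambda_1}(Y_1)-\ell_{\lambda_1}(Y_2)+\ell_{\lambda_2}(Y_2)-\ell_{\lambda_2}(Y_1).
$$

The right side is zero if $\lambda_1=\lambda_2$, and also if $Y_1=Y_2$. In either case the two metrics coincide, and injectivity follows. The proof uses no harmonic maps, no Fourier series and no differentiability of grafting. The passage to general laminations is a weak limit of measures.

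Sections 2–5 prove Theorems A and B and the Dumas–Wolf homeomorphism. The published version of [SW] also shows that $\operatorname{gr}_\lambda$ is a real-analytic diffeomorphism. We recover this refinement in Section 6, which is not needed for Theorem A.

Two ingredients are borrowed. Integrating the curvature equation by parts appears, in linearized form, in [SW]. The properness argument in Section 5 uses the extremal length estimates of [Ta].

## 2. Background

We use the following classical facts. The spaces $\mathcal T$ and $\mathcal{ML}$ are cells of the same dimension, and weighted simple closed geodesics are dense in $\mathcal{ML}$. Hyperbolic length $\ell_\lambda(Y)$ and extremal length $\operatorname{Ext}_\lambda(X)$ are jointly continuous, positive for $\lambda\ne0$, and homogeneous in $\lambda$ of degrees $1$ and $2$ [K1, K2]. A subset of $\mathcal T$ on which each simple closed curve has bounded length is relatively compact.

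Let $\mathcal P$ be the space of marked complex projective structures on $S$, of cusp type at the punctures. A *round disc* for $Z\in\mathcal P$ is a domain in the universal cover that the developing map sends homeomorphically onto a round disc in $\hat{\mathbb C}$. The Thurston metric of $Z$ is the conformal metric given at each point by the infimum of the Poincaré metrics of the round discs containing that point.

We need three properties of Thurston's construction. See [KT], [KP], [Ta, §2] and [Du, §4], and see [Mc, §2] and [Bo] for the setting with cusps.

* **(T1)** Projective grafting $(\lambda,Y)\mapsto\operatorname{Gr}_\lambda Y$ is a continuous injection $\mathcal{ML}\times\mathcal T\to\mathcal P$. By definition, $\operatorname{gr}_\lambda Y$ is the Riemann surface underlying $\operatorname{Gr}_\lambda Y$.
* **(T2)** If $\lambda=s\gamma$, the Thurston metric of $\operatorname{Gr}_\lambda Y$ is the cut-and-paste metric described in the introduction.
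* **(T3)** For every $\lambda$, there is a marking-preserving *collapsing map* $\kappa:\operatorname{Gr}_\lambda Y\to Y$. It is $1$-Lipschitz for the Thurston metric, and it maps $\kappa^{-1}(Y\setminus\lambda)$ isometrically onto $Y\setminus\lambda$.

By (T3), the Thurston metric is hyperbolic on a nonempty open set, which includes a cusp around each puncture.

The next lemma is also known [Du, §4.3], but we include its proof. For a locally injective meromorphic function $f$ on the unit disc $\mathbb D$, put

$$
R_f(z)=\sup\{|\phi'(0)| : \phi:\mathbb D\to\mathbb D\text{ holomorphic},\ \phi(0)=z,\ f\circ\phi\text{ Möbius}\}.
$$

Call such maps $\phi$ *admissible*. We have $0<R_f\le1$. If $f$ is a developing map, the lifted Thurston metric has length element $2|dz|/R_f(z)$.

**Lemma 1.** *The supremum is attained. If $f_n\to f$ locally uniformly, with all maps locally injective, and $z_n\to z\in\mathbb D$, then $R_{f_n}(z_n)\to R_f(z)$.*

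*Proof.* Suppose that $\phi_n$ is admissible for $(f_n,z_n)$ and that $|\phi_n'(0)|\to c>0$. By Montel's theorem, a subsequence converges to a map $\phi:\mathbb D\to\mathbb D$ with $\phi(0)=z$ and $|\phi'(0)|=c$. The map $f\circ\phi$ is a nonconstant limit of Möbius maps, so it is Möbius. Hence $\limsup R_{f_n}(z_n)\le R_f(z)$. Taking $f_n=f$ and $z_n=z$ shows that the supremum is attained.

Conversely, let $\phi$ be admissible for $(f,z)$. After postcomposing $f$ and all $f_n$ with one Möbius map, we may assume $f\circ\phi=\mathrm{id}$. Fix $0<r<r'<1$. By Rouché's theorem, for large $n$ the map $f_n\circ\phi$ has an inverse branch $G_n$ on $\{|w|<r'\}$, and $G_n\to\mathrm{id}$. Then $\phi_n(w)=\phi\big(G_n(f_n(z_n)+rw)\big)$ is admissible for $(f_n,z_n)$, and $\phi_n'(0)\to r\phi'(0)$. Letting $r\to1$ gives $\liminf R_{f_n}(z_n)\ge R_f(z)$. ∎

We write a Thurston metric as $g=e^{2v}h$, where $h$ is the complete hyperbolic metric in its conformal class. If $Z_n\to Z$ in $\mathcal P$, we can realize these structures on $S$ so that $h_n\to h$ smoothly on compact sets. The suitably normalized uniformizations and developing maps then converge, so Lemma 1 gives

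$$
v_n\to v\quad\text{uniformly on compact sets.}\tag{1}
$$

## 3. The flat part of a grafted surface

For a closed curve, the measure $m$ below is simply area on the inserted cylinder.

**Proposition 2.** *Let $g=e^{2v}h$ be the Thurston metric of $\operatorname{Gr}_\lambda Y$. There is a compactly supported measure $m$ on $S$ with the following properties.*

**(a)** *$0\le m\le dA_g$ and $m(S)=\ell_\lambda(Y)$.*

**(b)** *The nonnegative measure $\omega=dA_g-m$ satisfies $\Delta_hv\;dA_h=\omega-dA_h$ in the sense of distributions.*

**(c)** *Let $F>0$ be continuous, and suppose there is a marking-preserving $1$-Lipschitz map from $(S,F^2g)$ to some $Y'\in\mathcal T$. Then $\int F\,dm\ge\ell_\lambda(Y')$.*

*Proof.* **Closed curves.** Let $\lambda=s\gamma$, and let $m$ be the restriction of $dA_g$ to the flat cylinder $C$. Property (a) is clear.

Near a boundary circle of $C$ there is a conformal coordinate $x+iy$ in which $g=dx^2+dy^2$ for $x\le0$ and $g=(dx^2+dy^2)/\cos^2x$ for $x\ge0$. Thus $v$ is $C^1$ and piecewise smooth, and its distributional Laplacian has no singular part. The curvature $K_g$ is $0$ on $C$ and $-1$ elsewhere, so $\omega=-K_g\,dA_g$. Property (b) is therefore the usual formula $\Delta_hv=-K_ge^{2v}-1$.

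Each of the parallel circles $c$ of $C$ is homotopic to $\gamma$, so $\int_cF\,ds_g\ge\ell_\gamma(Y')$. Integrating over the height of $C$ gives (c).

**General laminations.** Choose $\lambda_n=s_n\gamma_n\to\lambda$. Let $g_n=e^{2v_n}h_n$, $C_n$, $m_n$ and $\kappa_n$ be the objects associated with $\operatorname{Gr}_{\lambda_n}Y$. By (T1), we may realize them on $S$ so that $h_n\to h$ and (1) holds.

The cylinders $C_n$ stay in a fixed compact set. This needs proof only if $S$ has punctures. Let $K\subset Y$ be a compact subsurface that is bounded by horocycles and contains all simple closed geodesics. Noncontractible loops meeting $K$ have length greater than some $\delta>0$. By (T3), the same holds for noncontractible loops in $(S,g_n)$ meeting $\kappa_n^{-1}(K)$. In each cusp of $g$, fix a closed horocycle of length less than $\delta$. For large $n$ these curves have $g_n$-length less than $\delta$, so they miss $\kappa_n^{-1}(K)$. This set is connected and contains the nonperipheral cylinder $C_n$, so it lies in the compact subsurface that they bound.

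Since $m_n(S)=\ell_{\lambda_n}(Y)\to\ell_\lambda(Y)$, a subsequence of $(m_n)$ converges weakly to a compactly supported measure $m$. By (1), properties (a) and (b) pass to the limit.

For (c), note that $ds_g\le(1+\varepsilon_n)\,ds_{g_n}$ on $C_n$, where $\varepsilon_n\to0$. Each parallel circle $c$ of $C_n$ satisfies $\int_cF\,ds_g\ge\ell_{\gamma_n}(Y')$. Integrating over the height of $C_n$ gives

$$
(1+\varepsilon_n)\int F\,dm_n\ \ge\ \ell_{\lambda_n}(Y').
$$

Now let $n\to\infty$. ∎

## 4. Proof of Theorem B

Realize both projective structures on the marked Riemann surface $X$. Write $g_i=e^{2v_i}h$, let $dA_i$ be the area measure of $g_i$, and take $m_i$ and $\omega_i=dA_i-m_i\ge0$ from Proposition 2. Then $u=v_2-v_1$ satisfies

$$
\Delta_hu\;dA_h=\omega_2-\omega_1.\tag{2}
$$

The right side has locally bounded density, so $u\in W^{2,2}_{\mathrm{loc}}$. Green's formula, conformal invariance of the Dirichlet integral, and the inequality $x\le e^x-1$ give

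$$
\int|\nabla u|^2dA_1=\int u\,d\omega_1+\int(-u)\,d\omega_2\ \le\ \int(e^u-1)\,d\omega_1+\int(e^{-u}-1)\,d\omega_2 .
$$

Substitute $\omega_i=dA_i-m_i$ and $dA_2=e^{2u}dA_1$. Since $(e^u-1)+(e^{-u}-1)e^{2u}=-(e^u-1)^2$, we obtain

$$
\int\Big(|\nabla u|^2+(e^u-1)^2\Big)dA_1\ \le\ \int(1-e^u)\,dm_1+\int(1-e^{-u})\,dm_2 .\tag{3}
$$

The collapsing map from $(X,e^{2u}g_1)=(X,g_2)$ to $Y_2$ is $1$-Lipschitz. So (a) and (c) give

$$
\int(1-e^u)\,dm_1\le\ell_{\lambda_1}(Y_1)-\ell_{\lambda_1}(Y_2).
$$

Symmetrically, $\int(1-e^{-u})\,dm_2\le\ell_{\lambda_2}(Y_2)-\ell_{\lambda_2}(Y_1)$. This proves the theorem for closed $S$.

If $S$ has punctures, it remains to justify Green's formula. Near a puncture each $g_i$ is a hyperbolic cusp. Its length element is therefore $|dz_i|/(|z_i|\log(1/|z_i|))$ in some holomorphic coordinate $z_i$ centred at the puncture. Write $z_2=z_1e^{a(z_1)}$ with $a$ holomorphic near $0$, and put $z_1=e^{-y+i\theta}$. Then

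$$
e^u=|1+z_1a'(z_1)|\,\frac{y}{y-\operatorname{Re}a(z_1)} .
$$

Hence $u$ and $\partial_yu$ tend to $0$ uniformly as $y\to\infty$, and the boundary terms $\int u\,\partial_yu\,d\theta$ vanish in the limit. Since $u$ is bounded and the areas are finite, all the integrals above converge. ∎

## 5. Proof of Theorem A

**Lemma 3.** *On an open set where the Thurston metric $g$ of a grafted structure is hyperbolic, the orientation-preserving local isometries to the Poincaré disc are projective charts. Consequently, two grafted structures on $X$ with the same Thurston metric are equal.*

*Proof.* Work in the universal cover, near a point $p$ of the open set. By Lemma 1, some round disc realizes $g$ at $p$. Write its Poincaré metric as $e^{2w}g$. Then $w\ge0$ and $w(p)=0$. Near $p$ both metrics are hyperbolic, so $\Delta_gw=e^{2w}-1\le Mw$ for some constant $M$. The strong maximum principle gives $w=0$ near $p$. Thus one projective chart at $p$ is a local isometry to the Poincaré disc. Every other orientation-preserving local isometry differs from it by a Möbius map.

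Now suppose that two grafted structures on $X$ have the same Thurston metric. By (T3), this metric is hyperbolic on some nonempty open set. The two developing maps therefore differ by a Möbius map on a small disc, and hence everywhere by analytic continuation. ∎

**Injectivity.** Suppose that $\operatorname{gr}_\lambda Y_1=\operatorname{gr}_\lambda Y_2$. Theorem B gives $g_1=g_2$. Lemma 3 gives $\operatorname{Gr}_\lambda Y_1=\operatorname{Gr}_\lambda Y_2$, and (T1) gives $Y_1=Y_2$.

**Properness.** Put $A=2\pi|\chi(S)|$. For all $\alpha,\lambda\in\mathcal{ML}$,

$$
\ell_\alpha(Y)^2\le\operatorname{Ext}_\alpha(\operatorname{gr}_\lambda Y)\,\big(A+\ell_\lambda(Y)\big).\tag{4}
$$

Indeed, if $\alpha$ and $\lambda$ are weighted curves, the Thurston metric has area $A+\ell_\lambda(Y)$ and gives $\alpha$ length at least $\ell_\alpha(Y)$. So (4) follows from the definition of extremal length. The general case follows by continuity.

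Fix $\lambda$, and let $\operatorname{gr}_\lambda Y$ range over a compact set. Taking $\alpha=\lambda$ in (4) bounds $\ell_\lambda(Y)$. Then (4) bounds $\ell_\alpha(Y)$ for each simple closed curve $\alpha$, so $Y$ stays in a compact set.

**Conclusion.** The map $\operatorname{gr}_\lambda$ is continuous and injective, so it is open by invariance of domain. It is proper, so its image is closed. Since $\mathcal T$ is connected, $\operatorname{gr}_\lambda$ is a homeomorphism. ∎

**Corollary** (Dumas–Wolf [DW] for closed $S$). *For every $Y\in\mathcal T$, the map $\lambda\mapsto\operatorname{gr}_\lambda Y$ is a homeomorphism $\mathcal{ML}\to\mathcal T$.*

*Proof.* Injectivity follows as above from Theorem B with $Y_1=Y_2$. For $\lambda=s\gamma$ the inserted cylinder has modulus $s/\ell_\gamma(Y)$, so $\operatorname{Ext}_\lambda(\operatorname{gr}_\lambda Y)\le\ell_\lambda(Y)$. By continuity this holds for all $\lambda$. Extremal length is quadratic in $\lambda$ and hyperbolic length is linear, so $\lambda$ stays bounded when $\operatorname{gr}_\lambda Y$ stays in a compact set. Invariance of domain finishes the proof as before. ∎

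## 6. The derivative

**Theorem C** ([SW]). *The map $\operatorname{gr}_\lambda$ is a real-analytic diffeomorphism.*

In this section only, we use two regularity results:

* The map $\operatorname{gr}_\lambda$ is real analytic [Mc, Corollary 2.11].
* Projective grafting is a homeomorphism onto $\mathcal P$, and the map $\mathcal P\to\mathcal T$ given by $\operatorname{Gr}_\mu Y\mapsto Y$ is $C^1$ [Bo, Theorem 3 and the sentence following it].

*Proof.* By Theorem A and the inverse function theorem, it suffices to show that the derivative is injective. Let $Y_t$ be a smooth path such that $X_t=\operatorname{gr}_\lambda Y_t$ has $\dot X_0=0$. We must show that $\dot Y_0=0$. The idea is to compare the times $t$ and $-t$, at which the conformal structures differ by only $O(t^3)$.

Represent the points $X$ near $X_0$ by a smooth family of hyperbolic metrics $h_X$ on $S$, all equal outside one compact set. Put $h_t=h_{X_t}$. By Taylor's formula, $h_t-h_{-t}=O(t^3)$ in every $C^k$ norm. Realize $Z_t=\operatorname{Gr}_\lambda Y_t$ on $(S,h_t)$, with associated objects $g_t=e^{2v_t}h_t$, $m_t$, $\omega_t$ and $\kappa_t$.

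**Step 1: an $L^2$ estimate.** By (1) and Proposition 2, the functions $v_t$ and $\Delta_{h_t}v_t$ are uniformly bounded on compact sets. So the $v_t$ are bounded in $W^{2,2}_{\mathrm{loc}}$. For $t>0$ put $u=v_t-v_{-t}$. Then

$$
\Delta_{h_{-t}}u\;dA_{h_{-t}}=\omega_t-\omega_{-t}+O(t^3),\qquad g_t=e^{2u}g_{-t}+O(t^3).
$$

The first error is measured in $L^2$ and the second uniformly. Both are supported in a fixed compact set. Let $\eta\ge0$ be a continuous, compactly supported function equal to $1$ on that set.

Repeat Section 4 with these two relations, applying (c) with $F=e^{\pm u}(1+Mt^3\eta)$ for a large constant $M$. Each step acquires an error $O(t^3)$, and the four length terms still cancel. Hence $\int(e^u-1)^2dA_{g_{-t}}=O(t^3)$, and

$$
u=O(t^{3/2})\quad\text{in }L^2_{\mathrm{loc}}.\tag{5}
$$

**Step 2: a disc on which both metrics are hyperbolic.** Regard $Y_t$ as a smooth family of metrics on one surface. A geodesic lamination has area zero and moves continuously with the metric. So there are a compact set $E$ and $r>0$ such that, for small $t$, the set $E$ has $Y_t$-area at least $2A/3$ and lies at distance greater than $r$ from $\lambda$.

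Put $E_t=\kappa_t^{-1}(E)$. By (T3), $g_t$ is hyperbolic on the $r$-neighbourhood of $E_t$, and $\omega_t(E_t)\ge2A/3$. The sets $E_t$ stay in a fixed compact set, by the horocycle argument in Proposition 2.

Pass to a sequence $t\downarrow0$ along which $E_t$ and $E_{-t}$ have Hausdorff limits $E_+$ and $E_-$. By (1) and (b), $\omega_{\pm t}\to\omega_0$ weakly, so $\omega_0(E_\pm)\ge2A/3$. On the other hand $\omega_0(S)\le A$, because Proposition 2 constructs $\omega_0$ as a weak limit of measures of mass $A$. Thus $E_+$ and $E_-$ share a point. On a small fixed disc $U$ about that point, both $g_t$ and $g_{-t}$ are hyperbolic for all small $t$ in the sequence.

**Step 3: the Schwarzians.** On $U$ we have $\Delta_{h_{\pm t}}v_{\pm t}=e^{2v_{\pm t}}-1$, so the $v_{\pm t}$ are bounded in $C^k_{\mathrm{loc}}(U)$ for every $k$. Subtracting gives $\Delta_{h_{-t}}u-c_tu=O(t^3)$ in $C^k_{\mathrm{loc}}(U)$, with $c_t$ bounded in the same norms. Interior elliptic estimates and (5) give $u=O(t^{3/2})$ in $C^2(U')$ on a smaller disc $U'$.

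Let $q_t$ be the Schwarzian of $Z_t$ relative to the Fuchsian structure of $h_t$. A holomorphic local isometry from $e^{2\psi}|dz|^2$ to the Poincaré disc has Schwarzian $2(\psi_{zz}-\psi_z^2)\,dz^2$. By Lemma 3, on $U$ the tensor $\operatorname{Re}q_t$ is therefore the $h_t$-trace-free part of

$$
\operatorname{Hess}_{h_t}v_t-dv_t\otimes dv_t ,
$$

and likewise at $-t$. Hence $q_t-q_{-t}=O(t^{3/2})$ on $U'$.

The Schwarzian identifies $\mathcal P$ smoothly with the finite-rank bundle of integrable holomorphic quadratic differentials over $\mathcal T$. Restriction to $U'$ is injective on each fibre. So, in a smooth local trivialization, $Z_t$ and $Z_{-t}$ differ by $O(t^{3/2})$. Applying the $C^1$ map $\operatorname{Gr}_\mu Y\mapsto Y$ gives $Y_t-Y_{-t}=O(t^{3/2})$ in local coordinates, along our sequence. Therefore $\dot Y_0=0$. ∎
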